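\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathbb{K}}
\newcommand{\KS}{\K\langle\!\langle\Sigma\rangle\!\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pop}{Pop}
\DeclareMathOperator{\Stay}{Stay}

\title{The Rationality Problem for Weighted Nested Word Automata\\ over Deterministic Parsers}
\author{Claude}
\date{Autonomous unpublished manuscript}

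\begin{document}
\maketitle

\begin{abstract}
Stearns and Valiant showed how to decide whether a deterministic pushdown automaton accepts a regular language. We consider the quantitative problem in which a deterministic parser fixes the nesting of the input and an arbitrary, nondeterministic weighted automaton over a field evaluates it. We prove that it is decidable whether the resulting series is rational, and that a rational one has at most exponential rank. For weighted visibly pushdown automata we give a test with polynomially many field operations. Over $\mathbb{Q}$ this problem is equivalent to arithmetic circuit identity testing, and regularity of unambiguous visibly pushdown automata is decidable in polynomial time. We do not settle the problem for arbitrary algebraic series.
\end{abstract}

\section{Introduction}

Recursive programs and structured documents are naturally described by automata with a stack. Finite automata are much easier to analyse, so one would like to recognize when the stack can be removed. For nondeterministic pushdown automata this is undecidable. For deterministic ones it was shown to be decidable by Stearns~\cite{Ste67}. Valiant~\cite{Val75} proved that an equivalent deterministic finite automaton, if there is one, has at most doubly exponential size, which matches examples of Meyer and Fischer~\cite{MF71}.

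The quantitative version asks whether the series defined by a weighted pushdown automaton is \emph{rational}, that is, recognized by a weighted finite automaton. We know of no algorithm for arbitrary algebraic series over a field, nor for the characteristic series of unambiguous grammars. The first of these problems contains the multiplicity equivalence problem for context-free grammars, for which see~\cite{BCNSW23}. In many models, however, the input determines the stack movements and only the weights are nondeterministic. This is so for weighted nested word automata~\cite{Mat10}, weighted visibly pushdown automata~\cite{KMOWW13} and weighted operator precedence automata~\cite{DDMP22}. The theorem of Stearns does not apply to them. Weighted automata cannot in general be determinized, and contributions of different stack contents may cancel.

This paper has three aims: 1.~to decide rationality whenever the stack movements are those of a deterministic pushdown automaton, silent moves included, 2.~to bound the size of an equivalent weighted finite automaton, and 3.~to determine the complexity of the problem for weighted visibly pushdown automata.

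The closest earlier results known to us are the following. Mathew, Penelle, Saivasan and Sreejith~\cite{MPSS23} decide rationality in polynomial time for a weighted finite control that runs alongside one deterministic counter. We replace the counter by a stack and let the weighted automaton store its own information on it. L\"oding and Spinrath~\cite{LS19} test regularity of deterministic visibly pushdown automata in polynomial time. We extend this to unambiguous and to weighted ones. Kiefer et al.~\cite{KMOWW13} showed that equivalence of $\mathbb{Q}$-weighted visibly pushdown automata is equivalent to arithmetic circuit identity testing. We obtain the same classification for rationality, under polynomial-time Turing reductions. For unweighted automata whose stack height is determined by the input, see Nowotka and Srba~\cite{NS07}.

Our proof uses two known ideas. One is due to Stearns: a difference deep in the stack can typically be detected only by a long input, whereas the states of a finite automaton are distinguished by short inputs. The other is to count dimensions over a skew field, as Harju and Karhum\"aki~\cite{HK91} did for multitape automata. We combine them by describing the residuals of the series through an algebra of matrices whose entries are series. Rationality then becomes a nilpotency condition on one ideal of this algebra. In particular, we never have to compare two pushdown configurations for equivalence.

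In Section~\ref{sec:model} we define the automata and state the first main result. Section~\ref{sec:alg} proves the algebraic statement on which it rests. In Section~\ref{sec:stack} we translate stacks into matrix products and complete the proof. Section~\ref{sec:vpa} treats visibly pushdown automata.

\section{Weighted Automata over Deterministic Parsers}\label{sec:model}

Let $\Sigma$ be a finite alphabet and $\K$ a field. In algorithmic statements $\K$ is computable, meaning that its operations and equality are effective. We write $\KS$ for the algebra of formal power series in noncommuting variables, and $S[w]$ for the coefficient of a word $w$ in $S$. The same notation is used for vectors and matrices of series. The \emph{order} of $S$ is the least length of a word with nonzero coefficient.

The \emph{residual} $u^{-1}S$ is given by $(u^{-1}S)[v]=S[uv]$. Let $\Res(S)$ be the $\K$-span of all residuals of $S$. Its dimension is the \emph{rank} of $S$. We use the following classical facts, see~\cite{Fli74} and~\cite[Chapter~2]{BR11}. A series is rational iff its rank is finite, and the rank is then the least number of states of a weighted finite automaton for it. If the rank is at most $r$, such an automaton can be computed from the coefficients of the words of length less than $2r$.

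\begin{definition}
A \emph{parser} $\Pa$ consists of a finite set $Q$ of states, an initial state $q_0$, a finite stack alphabet $\Gamma$ and a set of \emph{moves}. The states are partitioned into scan, push and pop states.
\begin{enumerate}
\item A scan state $q$ has at most one move $(q,a,q')$ for each $a\in\Sigma$. This move reads $a$.
\item A push state $q$ has at most one move $(q,{\downarrow}A,q')$. This move pushes $A\in\Gamma$.
\item A pop state $q$ has at most one move $(q,{\uparrow}A,q')$ for each $A\in\Gamma$. This move requires $A$ to be on top of the stack and removes it.
\end{enumerate}
Push and pop moves read no input and are called \emph{silent}.
\end{definition}

Every deterministic pushdown automaton can be put into this form, since the top of the stack can be inspected by popping it and pushing it back. Configurations are pairs $(q,\alpha)\in Q\times\Gamma^*$ with the top of the stack on the left. A \emph{run} is a finite, possibly empty, sequence of moves executed from some configuration. Its \emph{input} is the word that it reads. It is \emph{initial} if it starts in $(q_0,\eps)$.

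By determinism, if two runs start in the same configuration and the input of one is a prefix of the input of the other, then one of the runs is a prefix of the other. A run can leave a scan state only by reading a letter. Hence from a given configuration there is at most one run with input $w$ that ends in a scan state. For the configuration $(q_0,\eps)$ we call this run the \emph{parse} of $w$.

\begin{definition}
A \emph{weighted automaton $\A$ over $\Pa$} consists of
\begin{enumerate}
\item a finite set $P$ of states and a finite stack alphabet $H$, with maps $P\to Q$ and $H\to\Gamma$,
\item a weight in $\K$ for every transition $(p,a,p')$, $(p,{\downarrow}h,p')$ and $(p,{\uparrow}h,p')$, which is zero unless the image of the transition is a move of $\Pa$,
\item a row vector $\iota\in\K^{1\times P}$ that vanishes outside the states above $q_0$, and a column vector $\kappa\in\K^{P}$ that vanishes outside the states above scan states.
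\end{enumerate}
\end{definition}

A \emph{path} of $\A$ is a sequence of transitions of nonzero weight that respects the stack. Its weight is the product of the weights of its transitions. Every path lies over a run of $\Pa$, and only finitely many paths lie over any given run.

For $\sigma\in H^*$ define a vector $F_\sigma\in\KS^{P}$ as follows. The coefficient of $v$ in its $p$-th entry is the sum, over all paths from $(p,\sigma)$ with input $v$, of the weight of the path times $\kappa(p')$, where $p'$ is its last state. This sum is finite, because all nonzero terms lie over a single run. The \emph{behaviour} of $\A$ is $\|\A\|=\iota F_\eps$.

Thus $\A$ is a weighted nested word automaton in the sense of~\cite{Mat10}, extended to pending calls, which reads the parse of the input. Push moves are calls and pop moves are returns. There is no restriction on the nondeterminism of $\A$.

\begin{example}
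A deterministic pushdown automaton is the case $P=Q$, $H=\Gamma$ with weights $0$ and $1$. For a weighted visibly pushdown automaton (Section~\ref{sec:vpa}), the parser reads a letter and then moves the stack as the type of that letter prescribes. If $\Pa$ is a shift-reduce parser, then $\A$ can attach to each stack symbol a state of a weighted automaton on derivation trees. This covers the weighted grammars obtained from an LR(1) grammar by splitting its nonterminals, with an end marker added to the input.
\end{example}

Our first main result is the following.

\begin{theorem}\label{thm:main}
Let $\A$ be a weighted automaton over a parser, with $N$ states and stack alphabet $H$. Put $d=N(N+1)$.
\begin{enumerate}
\item[(a)] If $\|\A\|$ is rational, then its rank is at most $N\,(|H|N^2+1)^{d^3}$.
\item[(b)] If $\K$ is computable, it is decidable whether $\|\A\|$ is rational. If it is, an equivalent weighted finite automaton can be computed.
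\end{enumerate}
\end{theorem}

The proof is given at the end of Section~\ref{sec:stack}. The bound in (a) is optimal up to the polynomial in the exponent. Indeed, the characteristic series of the palindromes of length $2k$ over two letters is the behaviour of an automaton with $O(k)$ states, and its rank is at least $2^k$.

\section{Matrix Algebras over Formal Power Series}\label{sec:alg}

This section does not mention automata. We first recall where the dimensions will be counted.

\begin{lemma}\label{lem:skew}
The ring $\KS$ embeds in a skew field $\mathbb{D}$.
\end{lemma}
\begin{proof}
The free group on $\Sigma$ has a total order that is invariant under left and right multiplication. Compare elements first by their exponent sum, and break ties by such an order. The resulting order is again invariant on both sides. It well-orders $\Sigma^*$, since there are only finitely many words of each length. By the Malcev--Neumann theorem~\cite{Neu49}, the series over an ordered group that have well-ordered support form a skew field. This skew field contains $\KS$.
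\end{proof}

Fix an integer $d\ge1$, a $\K$-subspace $\B\subseteq\KS^{d\times d}$ of finite dimension $m$, a $\K$-subspace $\Z\subseteq\KS^d$ of finite dimension $s$, and a row vector $\lambda\in\K^{1\times d}$. Products of $\K$-subspaces always denote the $\K$-span of the products of their elements.

Let $\M$ be the unital $\K$-algebra generated by $\B$. Let $\M_j$ be the span of the products of at most $j$ elements of $\B$, so that $\dim\M_j\le(m+1)^j$. Taking constant terms is a homomorphism $\theta:\M\to\K^{d\times d}$. Let $\J$ be its kernel and put $\J^0=\M$. Every nonzero entry of a matrix in $\J^k$ has order at least $k$.

\begin{lemma}\label{lem:short}
For every $k\ge1$ we have $\M=\M_{kd^2-1}+\J^k$.
\end{lemma}
\begin{proof}
Put $\ell=d^2$. The spaces $\theta(\M_j)$ form an increasing chain. It starts in dimension $1$, stays in dimension at most $\ell$, and is constant as soon as two consecutive terms agree. Hence $\theta(\M_{\ell-1})=\theta(\M)$.

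Write a product of $k\ell$ elements of $\B$ as $x_1\cdots x_k$, where each $x_i$ is a product of $\ell$ elements. Choose $y_i\in\M_{\ell-1}$ with $\theta(y_i)=\theta(x_i)$. Then
\[
(x_1-y_1)\cdots(x_k-y_k)\in\J^k .
\]
In the expansion of this product, every term other than $x_1\cdots x_k$ lies in $\M_{k\ell-1}$. Thus $\M_{k\ell}\subseteq\M_{k\ell-1}+\J^k$. Since $\J^k$ is an ideal, the right-hand side is stable under multiplication by $\B$. It contains the identity and is therefore all of $\M$.
\end{proof}

\begin{proposition}\label{prop:key}
The space $V=\lambda\M\Z\subseteq\KS$ has finite dimension over $\K$ iff $\lambda\J^d\Z=0$. In this case $\dim V\le s(m+1)^{d^3}$.
\end{proposition}
\begin{proof}
If $\lambda\J^d\Z=0$, then Lemma~\ref{lem:short} gives $V=\lambda\M_{d^3-1}\Z$, and the bound follows.

Conversely, let $V$ have finite dimension. The elements of $V$ of order at least $k$, together with $0$, form a subspace. These subspaces decrease with $k$ and have zero intersection, so they vanish for large $k$. Consequently
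\begin{equation}\label{eq:large}
\lambda\J^k\Z=0\qquad\text{for all sufficiently large }k .
\end{equation}

Regard $\mathbb{D}^d$ as a right vector space over the skew field of Lemma~\ref{lem:skew}, and let $U_k$ be the subspace spanned by $\J^k\Z$. Then $U_0\supseteq U_1\supseteq\cdots$. Left multiplication by a matrix commutes with right multiplication by scalars. Hence $U_{k+1}$ is spanned by the vectors $Ju$ with $J\in\J$ and $u\in U_k$. In particular, $U_{k+1}=U_k$ implies $U_{k+2}=U_{k+1}$. As $\dim_{\mathbb{D}}U_0\le d$, we obtain $U_k=U_d$ for all $k\ge d$.

The map $u\mapsto\lambda u$ is also right $\mathbb{D}$-linear. By~\eqref{eq:large} it vanishes on $U_k$ for large $k$. So it vanishes on $U_d$, which contains $\J^d\Z$.
\end{proof}

\section{Interpreting Stacks as Matrix Products}\label{sec:stack}

Fix a weighted automaton $\A$ over a parser $\Pa$, with $N=|P|$, and let $f=\|\A\|$. We are going to bring $\Res(f)$ into the form treated in Proposition~\ref{prop:key}.

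For an initial run $\rho$ and $\sigma\in H^*$, define $c_\rho(\sigma)\in\K^{1\times P}$ as follows. Its $p$-th entry is the total weight of the paths over $\rho$ that end in $(p,\sigma)$, each multiplied by the initial weight of its first state. Only finitely many $c_\rho(\sigma)$ are nonzero. Put
\[
f_\rho=\sum_{\sigma\in H^*}c_\rho(\sigma)F_\sigma .
\]

\begin{lemma}\label{lem:res}
If $\rho$ is an initial run with input $u$, then $f_\rho=u^{-1}f$. The series $f_\rho$ span $\Res(f)$.
\end{lemma}
\begin{proof}
Suppose that $uv$ has a parse. By determinism, this parse and $\rho$ are comparable as prefixes. The parse is not a proper prefix of $\rho$, because then $\rho$ would continue with a scan move and read more than $uv$. So the parse is $\rho$ followed by a run with input $v$ that ends in a scan state. Conversely, every such extension of $\rho$ is the parse of $uv$. Cutting the paths at the end of $\rho$ gives $f[uv]=f_\rho[v]$.

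If no initial run has input $u$, then no word $uv$ has a parse, and $u^{-1}f=0$.
\end{proof}

Next we describe how $F_\sigma$ depends on the top symbol. For $h\in H$ define $\Pop_h\in\KS^{P\times P}$ and $\Stay_h\in\KS^P$ as follows.
\begin{itemize}
\item The coefficient of $v$ in the $(p,p')$-entry of $\Pop_h$ is the total weight of the paths from $(p,h)$ to $(p',\eps)$ with input $v$ whose stack is empty only at the end.
\item The vector $\Stay_h$ is defined like $F_h$, but using only the paths whose stack is never empty.
\end{itemize}
For fixed $p$ and $v$, the paths counted in $\Pop_h$ lie over a single run, so these sums are finite. Silent moves may give $\Pop_h$ a nonzero constant term.

A path from $(p,h\sigma)$ either never reaches stack height $|\sigma|$, or can be cut at the first moment when it does. Therefore
\begin{equation}\label{eq:pop}
\begin{pmatrix}F_{h\sigma}\\1\end{pmatrix}
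=E_h\begin{pmatrix}F_\sigma\\1\end{pmatrix},
\qquad\text{where}\quad
E_h=\begin{pmatrix}\Pop_h&\Stay_h\\0&1\end{pmatrix}.
\end{equation}

Call a run \emph{balanced} if it starts and ends with the empty stack. A \emph{block} is a push move followed by a balanced run. Balanced runs and blocks can be executed on top of any stack. Cutting at the pushes that are never popped, every initial run factors as
\[
\rho=e\,b_1\cdots b_k
\]
with $e$ balanced and $b_1,\dots,b_k$ blocks.

For a balanced run $e$, let $W(e)\in\K^{P\times P}$ collect the total weights of the paths over $e$ from $(p,\eps)$ to $(p',\eps)$. For a block $b$, let $W(b,h)$ collect those of the paths over $b$ from $(p,\eps)$ to $(p',h)$. If $b$ starts in the state in which $\rho$ ends, then $\rho b$ is an initial run and
\begin{equation}\label{eq:block}
c_{\rho b}(h\sigma)=c_\rho(\sigma)\,W(b,h).
\end{equation}
If $b$ starts in another state, the right-hand side of~\eqref{eq:block} is zero.

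\begin{proposition}\label{prop:repr}
Let $d=N(N+1)$. There are $\B\subseteq\KS^{d\times d}$ with $\dim\B\le|H|N^2$, $\Z\subseteq\KS^d$ with $\dim\Z\le N$, and $\lambda\in\K^{1\times d}$ such that $\Res(f)=\lambda\M\Z$, where $\M$ is the unital $\K$-algebra generated by $\B$.
\end{proposition}
\begin{proof}
For an initial run $\rho$ and a block $b$ define, using Kronecker products,
\[
Z_\rho=\sum_\sigma c_\rho(\sigma)^\T\otimes\begin{pmatrix}F_\sigma\\1\end{pmatrix},
\qquad
M_b=\sum_{h\in H}W(b,h)^\T\otimes E_h .
\]
Let $\lambda$ be the row vector that sums the coordinates indexed by $(p,p)$ for $p\in P$. Then $\lambda Z_\rho=f_\rho$.

The left Kronecker factors have entries in $\K$, so the mixed product rule applies. By~\eqref{eq:pop},
\[
M_bZ_\rho=\sum_{h,\sigma}\bigl(c_\rho(\sigma)W(b,h)\bigr)^\T\otimes\begin{pmatrix}F_{h\sigma}\\1\end{pmatrix}.
\]
By~\eqref{eq:block} this equals $Z_{\rho b}$ if $\rho b$ is a run, and it is zero otherwise.

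Let $\B$ be the span of all $M_b$. Since $M_b$ depends linearly on the tuple $(W(b,h))_{h\in H}$, we have $\dim\B\le|H|N^2$. Let $\Z$ be the span of the $Z_e$ for balanced initial runs $e$. Since $Z_e$ depends linearly on $c_e(\eps)$, we have $\dim\Z\le N$.

By the factorization of initial runs, $\M\Z$ is the span of all $Z_\rho$. The claim follows from Lemma~\ref{lem:res}.
\end{proof}

For the algorithm we need two routine facts. The first is the usual zero test for weighted nested word automata (cf.~\cite{Mat10,KMOWW13}).

\begin{lemma}\label{lem:zero}
If $\K$ is computable, it is decidable whether $f=0$.
\end{lemma}
\begin{proof}
For a scan move $t$, let $\mu(t)$ be the matrix of weights of the transitions above $t$. For a push or pop move $t$, let $\mu(t,h)$ be the matrix of weights of the transitions above $t$ with stack symbol $h$.

Let $\W$ be the span of all $W(e)$. It is the least subspace of $\K^{P\times P}$ with the following properties:
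\begin{itemize}
\item it contains the matrices of the empty runs and the $\mu(t)$ for scan moves $t$;
\item it is closed under products;
\item it is closed under $X\mapsto\sum_h\mu(t,h)X\mu(t',h)$ for all push moves $t$ and pop moves $t'$.
\end{itemize}
These operations are multilinear, so a basis of $\W$ is found by saturation.

The vectors $x_\rho=\sum_\sigma c_\rho(\sigma)$ span the least subspace of $\K^{1\times P}$ that contains $\iota$ and is closed under right multiplication by $\W$ and by $\sum_h\mu(t,h)$ for push moves $t$. This subspace is again computable. Now $x_\rho\kappa=f[w]$ if $\rho$ is the parse of $w$, and $x_\rho\kappa=0$ if $\rho$ is not a parse. So $f=0$ iff the subspace annihilates $\kappa$.
\end{proof}

\begin{lemma}\label{lem:total}
One can effectively change $\Pa$ and $\A$, without changing $f$, so that every word has a parse.
\end{lemma}
\begin{proof}
Begin by pushing a new bottom marker. Add a scan state that loops on every letter, and direct all missing moves to it, including the pops of the marker. The automaton $\A$ has no state above this sink.

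Call a state $q$ \emph{divergent} if there is an infinite sequence of silent moves from $(q,\eps)$. This property is decidable, as in the complementation of deterministic pushdown automata~\cite[Section~10.2]{HU79}. No parse passes through a divergent state. On the other hand, every infinite silent computation passes through one, namely at a moment of minimal stack height.

Turn each divergent state into a scan state whose moves lead to the sink. Give the states of $\A$ above it no outgoing transitions and final weight zero. The new parser neither blocks nor diverges from its initial configuration. The behaviour is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Propositions~\ref{prop:repr} and~\ref{prop:key}.

For (b), let $r$ be the bound from (a), and apply Lemma~\ref{lem:total}. We can now compute any coefficient $f[w]$ by running the parser and summing over the finitely many paths above the parse.

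Apply to the coefficients of the words of length less than $2r$ the construction recalled in Section~\ref{sec:model}. If it fails, then $f$ does not have rank at most $r$, and by (a) it is not rational. Otherwise it returns a weighted finite automaton with some behaviour $g$. If $f$ is rational, then $g=f$ by (a). Hence $f$ is rational iff $f=g$.

Since every word has a parse, $g$ is the behaviour of a weighted automaton over $\Pa$. This automaton simulates the finite automaton on scan moves and keeps its state on silent moves. A disjoint union then gives an automaton over $\Pa$ with behaviour $f-g$, and Lemma~\ref{lem:zero} decides whether $f=g$.
\end{proof}

We note two consequences. An unweighted automaton over a parser is \emph{unambiguous} if every word has at most one accepting path.

\begin{corollary}\label{cor:unamb}
If an unambiguous automaton of size $n$ over a parser accepts a regular language, then this language has a deterministic finite automaton with at most $2^{2^{n^{O(1)}}}$ states.
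\end{corollary}
\begin{proof}
Over $\mathbb{F}_2$ the behaviour is the characteristic series of the language. A series of rank $r$ over $\mathbb{F}_2$ has at most $2^r$ residuals. Now apply Theorem~\ref{thm:main}(a).
\end{proof}

Determinizing first and then using Valiant's bound would cost one more exponential.

The parser may also use regular look-ahead in the sense of \v{C}ulik and Cohen~\cite{CC73}. Let $\eta$ be a morphism from $\Sigma^*$ to a finite monoid $S$. For $w=a_1\cdots a_n$, let $\hat w\in(\Sigma\times S)^*$ be the word whose $i$-th letter is $(a_i,\eta(a_{i+1}\cdots a_n))$.

\begin{corollary}
Let $\K$ be computable and let $\A$ be a weighted automaton over a parser with alphabet $\Sigma\times S$. It is decidable whether the series $f$ given by $f[w]=\|\A\|[\hat w]$ is rational.
\end{corollary}
\begin{proof}
The language $R=\{\hat w\mid w\in\Sigma^*\}$ is regular. By running a finite automaton for $R$ inside $\A$, we obtain an automaton whose behaviour $g$ is the restriction of $\|\A\|$ to $R$. Then $f$ is the image of $g$ under the projection to $\Sigma$, and $g$ is the restriction to $R$ of the inverse image of $f$. These operations preserve rationality, so $f$ is rational iff $g$ is. Apply Theorem~\ref{thm:main}(b).
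\end{proof}

\section{An Application to Visibly Pushdown Automata}\label{sec:vpa}

For a visibly pushdown automaton~\cite{AM04}, the inputs that pop the top symbol form the same prefix code in every configuration. This allows us to replace the skew field by linear algebra over $\K$ and to avoid constructing the finite automaton, which may be exponentially large.

Let $\Sigma$ be partitioned into calls, returns and internal letters. A \emph{weighted visibly pushdown automaton} has a set $P$ of $N$ states, a stack alphabet $H$, vectors $\iota$ and $\kappa$, and the following matrices in $\K^{P\times P}$:
\begin{itemize}
\item $\mu(a)$ for an internal letter $a$, which leaves the stack unchanged;
\item $\mu(c,h)$ for a call $c$ that pushes $h$;
\item $\mu(r,h)$ for a return $r$ that pops $h$;
\item $\mu(r,\bot)$ for a return $r$ read on the empty stack.
\end{itemize}
The vectors $F_\sigma$ and the behaviour $f=\iota F_\eps$ are defined by summing over paths as before. Words may have pending calls and pending returns.

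\begin{example}
Assign a value $\varphi(c,r)$ to every matched pair of positions, a value $\varphi(c,\bot)$ to every pending call and a value $\varphi(\bot,r)$ to every pending return. Let $f[w]$ be the sum of all these values in $w$. An automaton computes $f$ by guessing one summand. Put
\[
\psi(c,r)=\varphi(c,r)-\varphi(c,\bot)-\varphi(\bot,r).
\]
If $\psi=0$, then $f[w]$ is a sum of values of the letters of $w$, and $f$ is rational. Otherwise, subtracting that rational series leaves the value $\psi(c,r)\min(i,j)$ on $c^ir^j$. The matrix $(\min(i,j))_{i,j\ge1}$ has infinite rank, so $f$ is not rational.
\end{example}

\begin{theorem}\label{thm:vpa}
Whether the behaviour of a weighted visibly pushdown automaton is rational can be decided in polynomial time, counting field operations and equality tests at unit cost.
\end{theorem}

\subsection{A Criterion for Rationality}

For a well-matched word $e$, let $W(e)$ be the matrix of total path weights over $e$. Let $\W$ be the span of these matrices. As in Lemma~\ref{lem:zero}, a basis of $\W$ is found in polynomially many steps.

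Let $C$ be the set of words $er$ with $e$ well-matched and $r$ a return. Let $E$ be the set of words with no prefix in $C$. The set $C$ is a prefix code, and every word is uniquely of the form $v_1\cdots v_kv'$ with $v_i\in C$ and $v'\in E$. The words in $E$ are uniquely of the form $e_0c_1e_1\cdots c_le_l$ with calls $c_i$ and well-matched $e_i$.

Put $\mu(c)=\sum_h\mu(c,h)$. For $h\in H\cup\{\bot\}$, define $\Pop_h$ with support in $C$ and $\Stay$ with support in $E$ by
\begin{align*}
\Pop_h[er]&=W(e)\mu(r,h),\\
\Stay[e_0c_1e_1\cdots c_le_l]&=W(e_0)\mu(c_1)W(e_1)\cdots\mu(c_l)W(e_l)\kappa .
\end{align*}
Cutting a word after its prefix in $C$, if it has one, gives
\begin{equation}\label{eq:vpop}
F_{h\sigma}=\Stay+\Pop_hF_\sigma,\qquad F_\eps=\Stay+\Pop_\bot F_\eps .
\end{equation}

For a word $u$, let $c_u(\sigma)$ be the row vector of the weights with which the stack $\sigma$ is reached on $u$. Put
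\[
Z_u=(z_u,s_u),\qquad z_u=\sum_\sigma c_u(\sigma)^\T\otimes F_\sigma,\qquad s_u=\sum_\sigma c_u(\sigma)^\T .
\]
We call $z_u\in\KS^{N^2}$ the \emph{series part} and $s_u\in\K^N$ the \emph{scalar part}. If $\lambda$ sums the coordinates $(p,p)$, then $\lambda z_u=u^{-1}f$.

Every word is a word without pending calls followed by blocks $b=ce$, where $c$ is a call and $e$ is well-matched. As in Proposition~\ref{prop:repr}, equation~\eqref{eq:vpop} gives $Z_{ub}=M_bZ_u$, where
\begin{gather*}
M_b(z,s)=\bigl(A_bz+(R_bs)\otimes\Stay,\ R_bs\bigr),\\
A_b=\sum_{h\in H}(\mu(c,h)W(e))^\T\otimes\Pop_h,\qquad R_b=(\mu(c)W(e))^\T .
\end{gather*}

We use the following spaces.
\begin{itemize}
\item $X$ is the $\K$-span of all $Z_u$, and $X_0=\{z\mid(z,0)\in X\}$.
\item $\mathfrak A$ is the span of all $A_b$. It has finite dimension, and $\mathfrak AX_0\subseteq X_0$.
\item $Y\subseteq\K^{N^2}$ is the span of all coefficients $z[v]$ with $z\in X_0$ and $v\in\Sigma^*$.
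\item $\mathcal C\subseteq\K^{N^2\times N^2}$ is the span of all coefficients $A_b[v]$.
\end{itemize}

\begin{lemma}\label{lem:gen}
There is a finite set $G\subseteq X_0$ with $X_0=\sum_{j\ge0}\mathfrak A^jG$.
\end{lemma}
\begin{proof}
For words $u$ without pending calls we have $Z_u=(x^\T\otimes F_\eps,x^\T)$ with $x=c_u(\eps)$. These vectors $x$ span the least subspace that contains $\iota$ and is closed under right multiplication by $\W$ and by all $\mu(r,\bot)$. Choose a basis of this subspace, and let $I$ be the corresponding set of at most $N$ elements of $X$.

Let $B$ be the set of maps obtained from the formula for $M_b$ by letting $c$ range over the calls and $W(e)$ over a basis of $\W$. Then $X$ is the least subspace that contains $I$ and is stable under $B$.

By saturation on the scalar parts, choose $Z_1,\dots,Z_t\in X$ with $t\le N$ such that their scalar parts form a basis of the space of all scalar parts of $X$. We can do this so that each $Z_i$ lies in $I$ or equals $MZ_j$ for some $M\in B$ and $j<i$. Put
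\[
L=I\cup\{MZ_i\mid M\in B,\ 1\le i\le t\}.
\]
For each $Z\in L$ there are unique $\alpha_i\in\K$ with $Z-\sum_i\alpha_iZ_i=(g,0)$ for some $g$. Let $G$ be the set of these vectors $g$, and put $X_0'=\sum_j\mathfrak A^jG\subseteq X_0$.

The sum of $X_0'\times\{0\}$ and the span of $Z_1,\dots,Z_t$ contains $I$ and is stable under $B$. It therefore equals $X$. Since the scalar parts of the $Z_i$ are independent, $X_0=X_0'$.
\end{proof}

\begin{proposition}\label{prop:crit}
The series $f$ is rational iff $\lambda\,\mathcal C^{N^2}Y=0$.
\end{proposition}
\begin{proof}
The space $X_0\times\{0\}$ has codimension at most $N$ in $X$. Hence $f$ is rational iff $\lambda X_0$ has finite dimension.

Since $C$ is a prefix code, for $v_1,\dots,v_k\in C$ and any word $v$ we have
\begin{equation}\label{eq:coef}
(A_{b_1}\cdots A_{b_k}z)[v_1\cdots v_kv]=A_{b_1}[v_1]\cdots A_{b_k}[v_k]\,z[v].
\end{equation}
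All other coefficients of $A_{b_1}\cdots A_{b_k}z$ vanish. Therefore
\[
\lambda\mathfrak A^kX_0=0\quad\Longleftrightarrow\quad\lambda\mathcal C^kY=0 .
\]
Equation~\eqref{eq:coef} also gives $\mathcal CY\subseteq Y$. The chain $Y\supseteq\mathcal CY\supseteq\mathcal C^2Y\supseteq\cdots$ is thus constant from index $N^2$ on.

Suppose that $\lambda X_0$ has finite dimension. Its subspace $\lambda\mathfrak A^kX_0$ contains no nonzero series of order less than $k$, so it vanishes for large $k$. Hence $\lambda\mathcal C^{N^2}Y=0$.

Conversely, this equation gives $\lambda\mathfrak A^kX_0=0$ for all $k\ge N^2$. By Lemma~\ref{lem:gen}, $\lambda X_0=\sum_{j<N^2}\lambda\mathfrak A^jG$, which has finite dimension.
\end{proof}

\subsection{The Algorithm and Its Complexity}

\begin{proof}[Proof of Theorem~\ref{thm:vpa}]
We show how to evaluate the criterion of Proposition~\ref{prop:crit}.

The space $\mathcal C$ is spanned by the matrices
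\[
\sum_{h\in H}(\mu(c,h)W)^\T\otimes W'\mu(r,h),
\]
where $c$ is a call, $r$ is a return, and $W,W'$ range over a basis of $\W$. It remains to compute $Y$.

The construction in Lemma~\ref{lem:gen} uses only scalar parts. It produces, in polynomially many steps, the list $L$ and the coefficients $\alpha_i$. Each member of $L$ is recorded as a member of $I$ or as a pair $(M,i)$. Note that $L$ contains $Z_1,\dots,Z_t$.

Let $\Phi$ be the column vector obtained by stacking $F_\eps$ and the series parts of all members of $L$. Its length is polynomial. By~\eqref{eq:vpop} and the formula for $M_b$,
\[
\Phi=\Theta\,\Stay+\Xi\,\Phi ,
\]
where $\Theta$ is a known matrix over $\K$, and the entries of $\Xi$ are known linear combinations of the entries of the matrices $\Pop_h$. Thus for $v_i\in C$ and $v'\in E$,
\[
\Phi[v_1\cdots v_kv']=\Xi[v_1]\cdots\Xi[v_k]\,\Theta\,\Stay[v'] .
\]

The vectors $\Stay[v']$ span the least subspace that contains $\kappa$ and is closed under left multiplication by $\W$ and by the $\mu(c)$. The matrix $\Xi[er]$ depends linearly on $W(e)$, so a basis of $\W$ gives a spanning set for the matrices $\Xi[v]$. Saturation now yields the span of all coefficients of $\Phi$.

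Each $g\in G$ is the image of $\Phi$ under a known matrix over $\K$. We therefore obtain the span $Y_0$ of the coefficients of the members of $G$. By Lemma~\ref{lem:gen} and~\eqref{eq:coef}, $Y$ is the least $\mathcal C$-stable subspace that contains $Y_0$.

Finally we compute $\mathcal C^{N^2}Y$ by $N^2$ successive multiplications and apply $\lambda$. All spaces involved have polynomial dimension, so every saturation takes polynomially many steps.
\end{proof}

\begin{corollary}\label{cor:p}
Over a fixed finite field, rationality of weighted visibly pushdown automata is decidable in polynomial time. In particular, it is decidable in polynomial time whether an unambiguous visibly pushdown automaton accepts a regular language.
\end{corollary}
\begin{proof}
The first claim is Theorem~\ref{thm:vpa}. For the second, work over $\mathbb{F}_2$ as in Corollary~\ref{cor:unamb}. There a series has finite rank iff it has finitely many residuals.
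\end{proof}

Let ACIT be the problem of deciding whether an arithmetic circuit over $\{+,-,\times\}$ with inputs $0$ and $1$ evaluates to zero. It lies in coRP~\cite{IM83}.

\begin{corollary}
Rationality of $\mathbb{Q}$-weighted visibly pushdown automata is equivalent to ACIT under polynomial-time Turing reductions. In particular, it lies in BPP.
\end{corollary}
\begin{proof}
For the upper bound, run the algorithm of Theorem~\ref{thm:vpa}. Store every number as a pair of circuits for its numerator and denominator, and answer the equality tests with ACIT.

For the lower bound, it is ACIT-hard to decide whether a $\mathbb{Q}$-weighted visibly pushdown automaton vanishes on all well-matched words~\cite{KMOWW13}. Let $f$ be the restriction of its behaviour to these words. With a new call $c$ and a new return $r$, put
\[
g=\sum_{k\ge1}c^kfr^k .
\]
An automaton for $g$ is easily constructed. It pushes new stack symbols on the letters $c$, marking the first one, and simulates the given automaton above them. It accepts when the marked symbol has been popped by an $r$.

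If $f=0$, then $g=0$ is rational. If $f$ has order $j$, then $(c^k)^{-1}g$ has order $j+k$ for every $k\ge1$. These residuals are linearly independent, so $g$ is not rational.
\end{proof}

\section{Concluding Remarks and Future Work}

We have shown that rationality is decidable for all weighted automata over deterministic parsers, with an exponential bound on the rank. For visibly pushdown automata we have also determined the complexity over $\mathbb{Q}$.

We have not solved the rationality problem for arbitrary algebraic series, nor the regularity problem for arbitrary unambiguous grammars. Proposition~\ref{prop:key} holds in full generality. The obstacle is Proposition~\ref{prop:repr}, which needs every prefix to determine a single sequence of blocks. When a prefix is read with several stack heights at once, the individual products $M_{b_k}\cdots M_{b_1}Z_e$ need not yield residuals. The grammar $S\to aSa\mid\eps$ illustrates this. It generates a regular language, although its natural pushdown automaton has infinitely many inequivalent configurations. A natural next case is the sum of two series defined over different parsers.

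For general parsers we have made no attempt to optimize the algorithm of Theorem~\ref{thm:main}. It would be interesting to know how close its complexity can be brought to that of Theorem~\ref{thm:vpa}.

\end{document}
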